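\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rhat}{\hat r}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Size-Ramsey numbers of tight paths of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{size-Ramsey number} of a hypergraph $H$ is the least size of a hypergraph whose edges cannot be $2$-coloured without creating a monochromatic $H$. For the $r$-uniform tight path on $n$ vertices it is known to be linear in $n$ when $r$ is fixed. We show that the constant of linearity is not polynomial in $r$: it is at least $r^{\Omega(\log r/\log\log r)}$. The best previous lower bound, due to Winter (2023), was logarithmic in $r$.
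\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem \cite{Ramsey} says that, however the edges of a large enough complete hypergraph are coloured with $s$ colours, some colour contains a copy of a prescribed hypergraph $\HH$. Much of Ramsey theory asks how economical the host can be made. Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} proposed to measure this by counting edges. Write $\G\stackrel{s}{\longrightarrow}\HH$ if no $s$-colouring of the edges of $\G$ avoids a monochromatic $\HH$. The \emph{$s$-colour size-Ramsey number} of $\HH$ is
\[
\rhat_s(\HH)=\min\{e(\G):\G\stackrel{s}{\longrightarrow}\HH\},
\]
and we write $\rhat$ for $\rhat_2$.

Paths have been the main test case for this parameter. Beck \cite{Beck} proved that $\rhat(P_n)=O(n)$, and a long line of later work concerns the constant in this bound. Its dependence on the number of colours is now understood: Beke, Li and Sahasrabudhe \cite{BLS} showed that $\rhat_s(P_n)=\Theta(s^2\log s\cdot n)$ for large $n$.

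For hypergraphs, the corresponding object is the \emph{tight path} $P^{(r)}_n$, which has vertices $v_1,\dots,v_n$ and edges $\{v_i,\dots,v_{i+r-1}\}$ for $1\le i\le n-r+1$. Dudek, La Fleur, Mubayi and R\"odl \cite{DLMR} asked whether its size-Ramsey number is also linear in $n$. After partial results by Lu and Wang \cite{LW} and by Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP}, this was confirmed by Letzter, Pokrovskiy and Yepremyan \cite{LPY}, who proved that $\rhat_s(P^{(r)}_n)=O_{r,s}(n)$. Their constant comes from repeated applications of Ramsey's theorem, and they leave aside the question of its true size.

Little is known about how this constant must grow with the uniformity. Winter \cite{Winter} proved that, for $r\ge4$,
\[
\rhat\big(P^{(r)}_n\big)\ge\lceil\log_2(r+1)\rceil\,n-O_r(1).
\]
Bal, DeBiasio and Lo \cite{BDL} showed that $\rhat_s(P^{(r)}_n)=\Omega_r(s^rn)$, a bound aimed at fixed $r$ and growing $s$. For two colours and large $r$, Winter's bound has to our knowledge remained the best one. In particular, it was open whether $\rhat(P_n^{(r)})$ is at most $r^{O(1)}n$, or even $O(rn)$. For comparison, a greedy argument shows that $O(rn)$ \emph{vertices} are enough to force a monochromatic $P^{(r)}_n$.

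Our main result rules out any polynomial dependence on $r$. From now on all logarithms are natural.

\begin{theorem}\label{thm:main}
Let $r$ be sufficiently large, let $2\le s\le r^{1/200}$ and let $n\ge2r$. Then
\[
\rhat_s\big(P^{(r)}_n\big)\ge\exp\left(10^{-6}\cdot\frac{s(\log r)^2}{\log(s\log r)}\right)\cdot n.
\]
In particular, $\rhat\big(P^{(r)}_n\big)\ge r^{\Omega(\log r/\log\log r)}\,n$.
\end{theorem}

The theorem also shows that the constant is at least exponential in the number of colours, as long as this number is below a small power of $r$. The same bound holds for tight cycles and for powers of tight paths on $n$ vertices, since they contain $P^{(r)}_n$. We have not tried to optimise the numerical constants. We do not obtain a matching upper bound, so the exact rate of growth remains open; see Section~\ref{sec:conc}.

\section{Proof overview}\label{sec:overview}

A host with few edges has few vertices of high degree, and a long tight path has a long stretch avoiding all of them. So the real task is to colour an $r$-uniform hypergraph of moderate maximum degree $D$ without a monochromatic $P^{(r)}_{2r}$. We regard its edges as the points of a metric space, with $d(e,f)=|e\setminus f|$. Balls of radius less than $r$ have at most $rD$ points, and any $r$ consecutive edges of a tight path form a geodesic. This is all that we use about tight paths.

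Suppose that we had a $1$-Lipschitz function $g$ that varies by at least $2$ along every long geodesic. Then colouring $x$ by the parity of $\floor{g(x)}$ would leave no long geodesic monochromatic. The difficulty is that a geodesic may follow a level set of $g$. We overcome it in two steps.
\begin{enumerate}[label=\rm(\alph*)]
\item We find about $m=\log D/\log r$ Lipschitz functions, such that every long geodesic has a stretch on which one of them changes at average speed at least $1/\Lambda$. Here $\Lambda$ is polylogarithmic in $D$. The functions are built one scale at a time, from the largest down. At each scale we take care only of the points whose balls grow slowly at that scale.
\item We merge these functions into one, by composing each with a triangle wave and adding up. The waves are made successively taller and less steep. A shorter wave is then too short to cancel a given one, and a taller wave moves too slowly to do so. This needs geodesics of length $\Lambda^{O(m)}$.
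\end{enumerate}
Our geodesics have length about $r$, so the argument works while $m$ is at most a small multiple of $\log r/\log\log r$. This gives Theorem~\ref{thm:main} for $s=2$.

The plan loosely resembles the proof of the upper bound in \cite{LPY}. There, short tight walks are measured against a metric, and the proof descends through a hierarchy of widely separated scales. At each scale, either a long monochromatic walk appears or the colouring acquires one more level of ``disconnection'', and Ramsey's theorem limits the number of levels. Our hierarchy works for the benefit of the colourer. Each scale adds a layer that separates some of the remaining walks and is too small to undo the earlier layers. What is limited now is the total growth of the host, which cannot be large at many scales at once.

Several other ingredients have precedents. The random functions of Section~\ref{sec:random} are the exponential shifts of Miller, Peng and Xu \cite{MPX}. Combining random Lipschitz functions over scales by means of the local lemma is a standard technique in metric embeddings \cite{ABN,GKL,KL}, as is the use of local growth ratios \cite{KLMN}. The sum in (b) is a finite Weierstrass-type function. The closest earlier result to (b) that we know of is due to Kirova and Sagdeev \cite{KS}, who $2$-coloured $\R^m$, with the maximum norm, so that no geodesic with steps at most $1$ and length more than $5^m$ is monochromatic. In their setting a single coordinate moves at full speed throughout, whereas we only have a bound on an average speed.

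We carry out step (a) in Section~\ref{sec:balls} and step (b) in Section~\ref{sec:merge}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Spaces with small balls}\label{sec:balls}

\subsection{Basic definitions}

Throughout, $(X,d)$ is a finite metric space and $B(x,\rho)=\{y\in X:d(x,y)\le\rho\}$. We call $f:X\to\R$ \emph{Lipschitz} if $|f(x)-f(y)|\le d(x,y)$ for all $x,y\in X$.

\begin{definition}[Walks and geodesics]
A \emph{walk} of length $\ell$ is a sequence $x_0\dots x_\ell$ in $X$ with $d(x_{i-1},x_i)\le1$ for all $i\in[\ell]$. A \emph{subwalk} is a block of consecutive terms of a walk. A walk is a \emph{geodesic} if $d(x_i,x_j)=|i-j|$ for all $i,j$.
\end{definition}

\begin{definition}[Fast walks]
A walk $x_0\dots x_\ell$ is \emph{$\Lambda$-fast} for a function $f$ if $|f(x_\ell)-f(x_0)|\ge\ell/\Lambda$.
\end{definition}

The one external result that we need is the local lemma of Erd\H{o}s and Lov\'asz, in the following form (see \cite[Corollary~5.1.2]{AS}).

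\begin{lemma}[Local lemma]\label{lem:lll}
Consider finitely many events, each of probability at most $p$. Suppose that each is mutually independent of the family of all the others, apart from at most $\Delta$ of them. If $ep(\Delta+1)\le1$, then with positive probability none of the events occurs.
\end{lemma}

\subsection{Random Lipschitz functions}\label{sec:random}

We start with a random function that is determined locally and whose value at any one point is spread out.

\begin{lemma}\label{lem:random}
Let $R,\beta>0$, and suppose that every ball of radius $R$ in $X$ has at most $N$ points. Let $(\xi_y)_{y\in X}$ be independent exponential random variables of rate $\beta$, and set
\[
f(x)=\max_{y\in X}\big(\min\{\xi_y,R\}-d(x,y)\big).
\]
Then the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $f$ is Lipschitz and takes values in $[0,R]$.
\item $f(x)$ is determined by the variables $\xi_y$ with $y\in B(x,R)$.
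\item $\Prob(f(x)\in I)\le\beta|I|+Ne^{-\beta R}$ for every $x\in X$ and every interval $I$ of length $|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximum of Lipschitz functions is Lipschitz. All terms in the maximum are at most $R$, the term $y=x$ is non-negative, and the terms with $y\notin B(x,R)$ are negative. This proves (i) and (ii).

For (iii), let $Y=\max_{y\in B(x,R)}(\xi_y-d(x,y))$. We have $f(x)=Y$ unless $\xi_y>R$ for some $y\in B(x,R)$, which has probability at most $Ne^{-\beta R}$. So it suffices to show that $Y$ has a density bounded by $\beta$. Note that $Y\ge\xi_x>0$ almost surely. For $t\ge0$ write $q_y=e^{-\beta(t+d(x,y))}$, so that $\Prob(Y\le t)=\prod_y(1-q_y)$, where $y$ ranges over $B(x,R)$. The derivative of this with respect to $t$ is
\[
\beta\sum_yq_y\prod_{z\ne y}(1-q_z).
\]
The sum is the probability that exactly one of the independent events $\{\xi_y-d(x,y)>t\}$ occurs, so it is at most $1$.
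\end{proof}

\subsection{Tame points}\label{sec:tame}

In this subsection we fix integers $J\ge1$, $\Lambda\ge11$ and $L\ge\Lambda^{2J+1}$ and a real number $N>1$, and we assume that every ball of radius $L$ in $X$ has at most $N$ points. Set
\[
M=N^{8/J}\qquad\text{and}\qquad\rho_j=\Lambda^{J+j}\quad\text{for }0\le j\le J+1.
\]
The numbers $\rho_j$ are our scales, and all of them are at most $L$.

\begin{definition}[Tame points]
For $j\in[J]$, a point $x$ is \emph{$j$-tame} if $|B(x,\rho_{j+1})|\le M\,|B(x,\rho_{j-1})|$.
\end{definition}

Different points may be tame at different scales. Still, every geodesic has a stretch whose two ends are tame at the scale given by its length.

\begin{lemma}\label{lem:tame-pair}
For every geodesic $x_0\dots x_L$ there are $j\in[J]$ and $0\le t\le L-\rho_j$ such that $x_t$ and $x_{t+\rho_j}$ are both $j$-tame.
\end{lemma}

\begin{proof}
For every $x\in X$ we have
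\[
\prod_{j=1}^{J}\frac{|B(x,\rho_{j+1})|}{|B(x,\rho_{j-1})|}
=\frac{|B(x,\rho_{J+1})|\,|B(x,\rho_J)|}{|B(x,\rho_1)|\,|B(x,\rho_0)|}\le N^2=M^{J/4}.
\]
Each factor on the left is at least $1$, so there are at most $J/4$ indices $j$ for which $x$ is not $j$-tame. By averaging, there is a $j$ such that at most $(L+1)/4$ points of the geodesic are not $j$-tame. These points lie in at most $(L+1)/2$ of the pairs $(x_t,x_{t+\rho_j})$. As $\rho_j\le L/\Lambda$, the number of such pairs is $L+1-\rho_j>(L+1)/2$, so one of them consists of two $j$-tame points.
\end{proof}

For each $j\in[J]$, fix a maximal set $Z_j$ of $j$-tame points whose pairwise distances exceed $2\rho_{j-1}$. By maximality, every $j$-tame point is within distance $2\rho_{j-1}$ of a point of $Z_j$. The next lemma says that $Z_j$ is locally small.

\begin{lemma}\label{lem:net}
For all $j\in[J]$ and $a\in X$ we have $|Z_j\cap B(a,5\rho_j)|\le M$.
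\end{lemma}

\begin{proof}
Write $B=B(a,6\rho_j)$, and let $z\in Z_j\cap B(a,5\rho_j)$. Then
\[
B(z,\rho_{j-1})\subseteq B\subseteq B(z,11\rho_j)\subseteq B(z,\rho_{j+1}).
\]
Since $z$ is $j$-tame, the ball $B(z,\rho_{j-1})$ contains at least $|B|/M$ points of $B$. These balls are disjoint for distinct $z$, so there are at most $M$ of them.
\end{proof}

\subsection{Detecting geodesics}

We can now carry out step (a). The point of the next lemma is that the number of functions only has to be of order $\log N/(J\log\Lambda)$. Working at a single scale would lose the factor $J$.

\begin{lemma}[Few functions detect all geodesics]\label{lem:detect}
Let $J,m\ge1$, $\Lambda\ge2$ and $L\ge\Lambda^{2J+1}$ be integers, and let $N\ge1$ satisfy
\[
N\le\Lambda^{mJ/64}\qquad\text{and}\qquad(20\log N)^4\le\Lambda.
\]
Suppose that every ball of radius $L$ in $X$ has at most $N$ points. Then there are Lipschitz functions $F_1,\dots,F_m:X\to\R$ such that every geodesic of length $L$ has a subwalk of length at least $\Lambda^{J+1}$ that is $\Lambda$-fast for some $F_i$.
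\end{lemma}

\begin{proof}
We may assume that $X$ contains a geodesic of length $L$. Then $N>L\ge\Lambda^{2J+1}\ge8$, and so
\begin{equation}\label{eq:sizes}
N\ge\Lambda\ge40^4,\qquad J\le\log N,\qquad\sqrt\Lambda\ge400(\log N)^2.
\end{equation}
In particular, Section~\ref{sec:tame} applies, and we use its notation. Call $(a,b)\in Z_j\times Z_j$ a \emph{$j$-pair} if $\rho_j/2<d(a,b)\le2\rho_j$.

We will construct functions $f_{j,i}$ for $j\in[J]$ and $i\in[m]$. Writing $S_{j,i}=f_{j,i}+f_{j+1,i}+\dots+f_{J,i}$ and $S_{J+1,i}=0$, we require the following for every $j\in[J]$.
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{itm:lip} Each $f_{j,i}$ is Lipschitz and takes values in $[0,\rho_j/4]$.
\item\label{itm:sep} For every $j$-pair $(a,b)$ there is an $i\in[m]$ with $|S_{j,i}(a)-S_{j,i}(b)|>10J\rho_{j-1}$.
\end{enumerate}
The construction goes through $j=J,J-1,\dots,1$, using the following claim at each step.

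\begin{claim}
Let $j\in[J]$. For any functions $S_{j+1,1},\dots,S_{j+1,m}$, there are $f_{j,1},\dots,f_{j,m}$ satisfying \ref{itm:lip} and \ref{itm:sep}.
\end{claim}

\begin{proof}
Let $f_{j,1},\dots,f_{j,m}$ be independent copies of the random function from Lemma~\ref{lem:random}, with $R=\rho_j/4$ and $\beta=8\log N/\rho_j$. Then \ref{itm:lip} holds. For a $j$-pair $(a,b)$, let $E_{a,b}$ be the event that \ref{itm:sep} fails for $(a,b)$.

Fix $i\in[m]$. The balls $B(a,R)$ and $B(b,R)$ are disjoint, so $f_{j,i}(a)$ and $f_{j,i}(b)$ are independent. Given $f_{j,i}(b)$, the inequality $|S_{j,i}(a)-S_{j,i}(b)|\le10J\rho_{j-1}$ confines $f_{j,i}(a)$ to an interval of length $20J\rho_j/\Lambda$. By Lemma~\ref{lem:random}~(iii) and \eqref{eq:sizes}, this has probability at most
\[
\frac{160J\log N}{\Lambda}+\frac1N\le\frac{160}{400\sqrt\Lambda}+\frac1\Lambda\le\Lambda^{-1/2}.
\]
The $m$ functions are independent, so $\Prob(E_{a,b})\le\Lambda^{-m/2}$.

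The event $E_{a,b}$ is determined by the exponential variables at the points of $B(a,R)\cup B(b,R)$. If $E_{a',b'}$ shares a variable with it, then one of $a',b'$ is within distance $\rho_j/2$ of one of $a,b$. Hence both $a'$ and $b'$ are within distance $2\rho_j+\rho_j/2+2\rho_j<5\rho_j$ of $a$. By Lemma~\ref{lem:net}, there are at most $M^2$ such pairs $(a',b')$, including $(a,b)$ itself. Since $M^2=N^{16/J}\le\Lambda^{m/4}$, we have
\[
e\,\Lambda^{-m/2}M^2\le e\,\Lambda^{-m/4}\le1.
\]
By Lemma~\ref{lem:lll}, there is an outcome in which no $E_{a,b}$ occurs.
\end{proof}

Define $F_i=S_{1,i}/J$. This is an average of $J$ Lipschitz functions, so it is Lipschitz.

Consider a geodesic of length $L$. By Lemma~\ref{lem:tame-pair}, for some $j\in[J]$ it has a subwalk of length $\rho_j\ge\Lambda^{J+1}$ whose ends $x$ and $y$ are $j$-tame. Choose $a,b\in Z_j$ with $d(x,a),d(y,b)\le2\rho_{j-1}$. Then $|d(a,b)-\rho_j|\le4\rho_{j-1}<\rho_j/2$, so $(a,b)$ is a $j$-pair. Let $i$ be the index given by \ref{itm:sep}. As $S_{j,i}$ is a sum of at most $J$ Lipschitz functions,
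\[
|S_{j,i}(x)-S_{j,i}(y)|\ge10J\rho_{j-1}-4J\rho_{j-1}=6J\rho_{j-1}.
\]
The smaller scales cannot undo this. Indeed, by \ref{itm:lip}, the function $S_{1,i}-S_{j,i}=\sum_{k<j}f_{k,i}$ takes values in $[0,\rho_{j-1}]$. Therefore
\[
|F_i(x)-F_i(y)|\ge\frac{6J\rho_{j-1}-\rho_{j-1}}{J}\ge\rho_{j-1}=\frac{\rho_j}{\Lambda},
\]
which means that the subwalk from $x$ to $y$ is $\Lambda$-fast for $F_i$.
\end{proof}

\section{From functions to colourings}\label{sec:merge}

The \emph{oscillation} of a function on a walk is the difference between its largest and smallest values on that walk. The following lemma is step (b). It replaces several functions by a single one, at a cost in length that is exponential in their number.

\begin{lemma}[Merging functions]\label{lem:merge}
Let $h,T,\Lambda$ be positive integers and let $F_1,\dots,F_h:X\to\R$ be Lipschitz. Then there is a Lipschitz function $g:X\to\R$ that has oscillation at least $T$ on every walk of length at least $T(32\Lambda)^{2h+1}$ which is $\Lambda$-fast for some $F_i$.
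\end{lemma}

\begin{proof}
Write $K=32\Lambda$, $p_i=TK^{2i}$ and $A_i=TK^i$. Let $w_i(t)$ be the distance from the real number $t$ to the set $2p_i\Z$. This is a triangle wave with slopes $\pm1$ and values in $[0,p_i]$. Define
\[
g_i(x)=K^{-i}\,w_i\big(F_i(x)\big)\qquad\text{and}\qquad g=g_1+\dots+g_h.
\]
Then $g_i$ takes values in $[0,A_i]$, and $|g_i(x)-g_i(y)|\le K^{-i}d(x,y)$ for all $x,y$. In particular, $g$ is Lipschitz.

Let $W$ be a walk of length $\ell\ge TK^{2h+1}$ that is $\Lambda$-fast for $F_i$, and set $q=2\Lambda p_i$, noting that $q\le\ell$. Cut $W$ into subwalks with lengths in $[q,2q)$, each starting where the previous one ends. By the triangle inequality, one of them, say $W'$, is $\Lambda$-fast for $F_i$. So the values of $F_i$ at the two ends of $W'$ differ by at least $q/\Lambda=2p_i$. The closed interval between these values contains both an even and an odd multiple of $p_i$. Since $F_i$ changes by at most $1$ at each step, it comes within $1/2$ of each of these multiples. Thus there are points $u,v$ on $W'$ with
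\[
w_i(F_i(u))\le\tfrac12,\qquad w_i(F_i(v))\ge p_i-\tfrac12,\qquad d(u,v)\le2q=4\Lambda p_i.
\]

We now compare $g(u)$ and $g(v)$ term by term. The $i$-th term satisfies
\[
g_i(v)-g_i(u)\ge K^{-i}(p_i-1)\ge A_i/2.
\]
The earlier terms have small range, and the later terms have small slope:
\begin{align*}
\sum_{k<i}|g_k(v)-g_k(u)|&\le\sum_{k<i}A_k\le\frac{2A_i}{K}\le\frac{A_i}{16},\\
\sum_{k>i}|g_k(v)-g_k(u)|&\le4\Lambda p_i\sum_{k>i}K^{-k}\le\frac{8\Lambda A_i}{K}=\frac{A_i}{4}.
\end{align*}
Altogether, $g(v)-g(u)\ge3A_i/16\ge3TK/16\ge T$, as required.
\end{proof}

With $s$ colours we can control $s-1$ functions at once. This is a version of the standard covering of $\R^{s-1}$ by $s$ families of separated cubes.

\begin{lemma}\label{lem:colour}
Let $s\ge2$ and let $G_1,\dots,G_{s-1}:X\to\R$ be Lipschitz. Then there is an $s$-colouring of $X$ such that each $G_k$ has oscillation less than $s$ on every monochromatic walk.
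\end{lemma}

\begin{proof}
Colour $x$ by a residue modulo $s$ that is not the residue of any of the $s-1$ integers $\floor{G_1(x)},\dots,\floor{G_{s-1}(x)}$. Along a walk of colour $c$, the integer $\floor{G_k}$ changes by at most $1$ at each step and is never congruent to $c$. So it stays within a block of $s-1$ consecutive integers, and $G_k$ stays within an interval of length $s-1$.
\end{proof}

Putting together the last three lemmas gives our colouring result for metric spaces.

\begin{lemma}[Colouring spaces with small balls]\label{lem:metric}
Let $s\ge2$, $h\ge1$ and $\Lambda\ge\max\{s,32\}$ be integers. Set $L=\Lambda^{12h+1}$ and $N=\Lambda^{sh^2/25}$, and suppose that $(20\log N)^4\le\Lambda$. If every ball of radius $L$ in $X$ has at most $N$ points, then $X$ has an $s$-colouring with no monochromatic geodesic of length $L$.
\end{lemma}

\begin{proof}
Set $J=6h$ and $m=(s-1)h$. Then $L=\Lambda^{2J+1}$ and $mJ/64\ge3sh^2/64\ge sh^2/25$, so Lemma~\ref{lem:detect} applies and gives functions $F_1,\dots,F_m$. Split them into $s-1$ groups of size $h$. Apply Lemma~\ref{lem:merge} with $T=s$ to each group, obtaining Lipschitz functions $G_1,\dots,G_{s-1}$, and colour $X$ according to Lemma~\ref{lem:colour}.

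Every geodesic of length $L$ has a subwalk $W$ of length at least $\Lambda^{6h+1}$ that is $\Lambda$-fast for some $F_i$. Say that $F_i$ is in the $k$-th group. Since $s\le\Lambda$ and $32\Lambda\le\Lambda^2$, we have
\[
s(32\Lambda)^{2h+1}\le\Lambda^{4h+3}\le\Lambda^{6h+1}.
\]
Hence $G_k$ has oscillation at least $s$ on $W$, and so $W$ is not monochromatic.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now return to hypergraphs. The \emph{degree} of a vertex is the number of edges that contain it. For an $r$-uniform hypergraph $\G$, we make $E(\G)$ into a metric space by setting $d(e,f)=|e\setminus f|$. This is a metric, being half the size of the symmetric difference.

\begin{observation}\label{obs:edges}
Let $\G$ be an $r$-uniform hypergraph with maximum degree at most $D$, and let $L<r$ be a positive integer. Then every ball of radius $L$ in $E(\G)$ has at most $rD$ points. Moreover, the first $L+1$ edges of any copy of $P^{(r)}_{2r}$ in $\G$ form a geodesic of length $L$.
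\end{observation}

\begin{proof}
An edge at distance less than $r$ from $e$ contains one of the $r$ vertices of $e$, which gives the first part. The edges of $P^{(r)}_{2r}$ are $e_i=\{v_{i+1},\dots,v_{i+r}\}$ for $0\le i\le r$, and $|e_i\setminus e_j|=|i-j|$ for all $i,j$ in this range.
\end{proof}

For the rest of this section, write
\[
\Phi=\frac{s(\log r)^2}{\log(s\log r)}.
\]
We have $\Phi/\log r=u/\log u$ with $u=s\log r$, so
\begin{equation}\label{eq:phi}
\Phi/\log r\to\infty\quad\text{as }r\to\infty,\text{ uniformly in }s\ge2.
\end{equation}
The next theorem bounds the maximum degree of a host from below, however many vertices it has. The bound on the number of edges will then follow quickly.

\begin{theorem}\label{thm:degree}
Let $r$ be sufficiently large and let $2\le s\le r^{1/200}$. Every $r$-uniform hypergraph with maximum degree at most $\exp(2\cdot10^{-6}\,\Phi)$ has an $s$-edge-colouring with no monochromatic $P^{(r)}_{2r}$.
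\end{theorem}

\begin{proof}
Set
\[
\Lambda=\big\lceil(s\log r)^8\big\rceil,\qquad
h=\left\lfloor\frac{\log r}{14\log\Lambda}\right\rfloor,\qquad
L=\Lambda^{12h+1},\qquad N=\Lambda^{sh^2/25}.
\]
We check the hypotheses of Lemma~\ref{lem:metric}. Clearly $\Lambda\ge\max\{s,32\}$. We have $\log\Lambda\le9\log(s\log r)$, and so, for large $r$,
\[
14\log\Lambda\le126\left(\frac{\log r}{200}+\log\log r\right)\le\log r.
\]
Thus $h\ge1$. It follows that $h\ge\log r/(28\log\Lambda)$ and that $L\le\Lambda^{13h}<r$. Next,
\[
20\log N\le sh^2\log\Lambda\le s(h\log\Lambda)^2\le(s\log r)^2,
\]
which gives $(20\log N)^4\le\Lambda$. Finally,
\[
\log N=\frac{sh^2\log\Lambda}{25}\ge\frac{s(\log r)^2}{25\cdot28^2\cdot\log\Lambda}\ge\frac{\Phi}{25\cdot28^2\cdot9}\ge5\cdot10^{-6}\,\Phi.
\]

Let $\G$ be an $r$-uniform hypergraph with maximum degree at most $D=\exp(2\cdot10^{-6}\,\Phi)$. By \eqref{eq:phi}, we have $rD\le N$ for large $r$. So, by Observation~\ref{obs:edges}, every ball of radius $L$ in $E(\G)$ has at most $N$ points. Lemma~\ref{lem:metric} now gives an $s$-colouring of $E(\G)$ with no monochromatic geodesic of length $L$. By Observation~\ref{obs:edges} again, this colouring has no monochromatic $P^{(r)}_{2r}$.
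\end{proof}

It remains to deal with vertices of high degree, which we do in the usual way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $D=\exp(2\cdot10^{-6}\,\Phi)$. By \eqref{eq:phi}, we have $\exp(10^{-6}\,\Phi)\le D/(4r^2)$ for large $r$. So it suffices to colour an arbitrary $r$-uniform hypergraph $\G$ with fewer than $Dn/(4r^2)$ edges without a monochromatic $P^{(r)}_n$.

Let $U$ be the set of vertices of degree greater than $D$. Counting incidences, and using $n\ge2r$, we get
\[
|U|\le\frac{r\cdot e(\G)}{D}<\frac{n}{4r}\le\left\lfloor\frac n{2r}\right\rfloor.
\]
The edges disjoint from $U$ form a hypergraph with maximum degree at most $D$. Colour them using Theorem~\ref{thm:degree}, and colour the remaining edges arbitrarily. A copy of $P^{(r)}_n$ in $\G$ contains $\floor{n/(2r)}$ vertex-disjoint copies of $P^{(r)}_{2r}$. One of these avoids $U$, and is therefore not monochromatic.
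\end{proof}

\section{Conclusion}\label{sec:conc}

Write $c(r)=\limsup_{n\to\infty}\rhat\big(P^{(r)}_n\big)/n$. This is finite by \cite{LPY}, and we have shown that it grows faster than any polynomial in $r$. We have not determined its order, and we do not know on which side of the following question the truth lies.

\begin{question}
Is $c(r)\le\exp\big((\log r)^{O(1)}\big)$? Is it at least true that $c(r)=e^{o(r)}$?
\end{question}

Our colouring already avoids the short path $P^{(r)}_{2r}$. For this path, the complete hypergraph on $O(r^2)$ vertices shows that $\rhat\big(P^{(r)}_{2r}\big)\le e^{O(r\log r)}$. Deciding whether $\rhat\big(P^{(r)}_{2r}\big)$ is subexponential in $r$ seems a natural first step.

The proof used only the metric properties in Observation~\ref{obs:edges}, so it is also natural to ask how far Lemma~\ref{lem:metric} is from being tight. The factor $\log\log r$ in our exponent appears because $\Lambda$ is polylogarithmic rather than constant. The more serious loss is the exponential cost in Lemma~\ref{lem:merge}, and a positive answer to our last question would show that no argument based on ball sizes alone can do much better.

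\begin{question}
Is there, for every $L$, a finite metric space in which balls of radius $L$ have at most $\exp\big(O((\log L)^2)\big)$ points, and in which every $2$-colouring has a monochromatic geodesic of length $L$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABN} I.~Abraham, Y.~Bartal and O.~Neiman, \emph{Embedding metric spaces in their intrinsic dimension}, Proc. 19th ACM--SIAM Symposium on Discrete Algorithms, 2008.

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BDL} D.~Bal, L.~DeBiasio and A.~Lo, \emph{A lower bound on the multicolor size-Ramsey numbers of paths in hypergraphs}, European J. Combin. \textbf{120} (2024).

\bibitem{Beck} J.~Beck, \emph{On size Ramsey number of paths, trees, and circuits.~I}, J. Graph Theory \textbf{7} (1983), 115--129.

\bibitem{BLS} C.~Beke, A.~Li and J.~Sahasrabudhe, \emph{The multicolour size Ramsey number of a path}, arXiv:2511.16656.

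\bibitem{DLMR} A.~Dudek, S.~La~Fleur, D.~Mubayi and V.~R\"odl, \emph{On the size-Ramsey number of hypergraphs}, J. Graph Theory \textbf{86} (2017), 104--121.

\bibitem{EFRS} P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, \emph{The size Ramsey number}, Period. Math. Hungar. \textbf{9} (1978), 145--161.

\bibitem{GKL} A.~Gupta, R.~Krauthgamer and J.~R.~Lee, \emph{Bounded geometries, fractals, and low-distortion embeddings}, Proc. 44th IEEE Symposium on Foundations of Computer Science, 2003.

\bibitem{HKLMP} J.~Han, Y.~Kohayakawa, S.~Letzter, G.~O.~Mota and O.~Parczyk, \emph{The size-Ramsey number of $3$-uniform tight paths}, Adv. Comb. (2021).

\bibitem{KS} V.~Kirova and A.~Sagdeev, \emph{Two-colorings of normed spaces without long monochromatic unit arithmetic progressions}, SIAM J. Discrete Math. \textbf{37} (2023).

\bibitem{KL} R.~Krauthgamer and J.~R.~Lee, \emph{The intrinsic dimensionality of graphs}, Combinatorica \textbf{27} (2007), 551--585.

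\bibitem{KLMN} R.~Krauthgamer, J.~R.~Lee, M.~Mendel and A.~Naor, \emph{Measured descent: a new embedding method for finite metrics}, Geom. Funct. Anal. \textbf{15} (2005), 839--858.

\bibitem{LPY} S.~Letzter, A.~Pokrovskiy and L.~Yepremyan, \emph{Size-Ramsey numbers of tight paths}, arXiv:2507.01498.

\bibitem{LW} L.~Lu and Z.~Wang, \emph{On the size-Ramsey number of tight paths}, SIAM J. Discrete Math. \textbf{32} (2018), 2172--2179.

\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu, \emph{Parallel graph decompositions using random shifts}, Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures, 2013.

\bibitem{Ramsey} F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{Winter} C.~Winter, \emph{Lower bound on the size-Ramsey number of tight paths}, J. Comb. \textbf{14} (2023).

\end{thebibliography}

\end{document}
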